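# Weak Fano threefolds with del Pezzo fibration: a short classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Takeuchi's classification of smooth weak Fano threefolds with finitely many $K$-trivial curves and an extremal del Pezzo fibration of degree different from $6$. We obtain all $47$ families, their existence, their second contractions and their numbers of flopping curves. Exactly two of the families are deformation equivalent, so the number of deformation types is $46$.

## 1. Introduction

We work over $\mathbb C$. A del Pezzo surface is a smooth projective surface with ample anticanonical class, and its degree is $K^2$. A weak Fano threefold is a smooth projective threefold $V$ for which $A=-K_V$ is nef and big. An extremal ray of type $D$ on $V$ gives a fibration $\varphi:V\to\mathbb P^1$ into del Pezzo surfaces of some degree $d$, and then $\rho(V)=2$. The types $D_1,D_2,D_3$ correspond to $d\le6$, $d=8$, $d=9$. We call $V$ *admissible* if it has such a ray with $d\ne6$ and only finitely many $K$-trivial curves.

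Takeuchi [T2] classified admissible threefolds. For $d\le8$ he lists $87$ numerical candidates, excludes $43$, and treats the others one at a time. Jahnke, Peternell and Radloff [JPR] studied the non-Fano cases independently, according to the type of the contraction on the flop. Fukuoka [Fk] settled remaining existence questions, mostly for $d=6$.

For $d\le5$ our proof has three steps, and it leaves no table of false candidates to exclude.

1. Take the largest $a$ such that $A-aF$ is effective, where $F$ is a fibre. The sign of this divisor on the second extremal ray determines $\varphi_*\mathcal O(A)$.
2. No quadric $l_1m_1+l_2m_2$ contains the generic fibre. This determines the degrees of the equations.
3. One cohomology calculation gives $\rho=2$ for all families, and one transversality argument counts the $K$-trivial sections.

The numerical use of the second ray goes back to Iskovskikh and Takeuchi [IP, T1]; see also [KP]. The closest precedent for Step 1 is [JPR, §3], where the same integer $a$ appears and $\varphi_*\mathcal O(A)$ is computed for individual links. Step 2 refines the use of $\operatorname{Pic}V$ in [T2] to exclude surfaces of small degree. Step 3 is a Jacobian calculation in the style of Griffiths and Batyrev–Cox [BC]. The inequality in (4.1) and the persistence of flopping curves in (2.6) are taken from [T2] and reproved here.

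One assertion of [T2] is false: its $47$ families are not pairwise inequivalent under deformation. Theorem (2.6) gives the correct statement. Also, the number of flopping curves for $d=4$, $A^3=10$ is $2$, as in [P], and not the tabulated $4$. We include the construction for $d=5$, $A^3=2$, which [T2] postpones. These remarks concern the 2009 preprint; its later journal version was not consulted.

Section 2 states the results and Section 3 collects the tools. Section 4 treats quadric bundles. Sections 5 and 6 treat $d\le5$.

## 2. Results

**(2.1)** Write $\mathcal E=[a_0,\dots,a_n]$ for the bundle $\bigoplus\mathcal O(a_i)$ on $\mathbb P^1$, with $a_0\le\dots\le a_n$. Exponents denote repetition. The scroll $X=\mathbb P(\mathcal E)$ has tautological class $H$ and fibre $F$. It has coordinates $t_0,t_1$ of class $F$ and $x_i$ of class $H-a_iF$. Let $s_0$ be the section on which all fibre coordinates other than $x_0$ vanish.

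Let $e$ be the number of $K$-trivial curves on $V$. If $e>0$, let $V'$ be the flop of $V$ and $R'$ its $K$-negative extremal ray. If $e=0$, let $V'=V$ and let $R'$ be the other ray. Let $V'\to W$ be the contraction of $R'$. The tables use these symbols:

- $S_n$ is a del Pezzo fibration of degree $n$.
- $\Delta_n$ is a conic bundle over $\mathbb P^2$ with discriminant of degree $n$.
- $W\supset{}_pC_k$ is the blow-up of a smooth curve of genus $p$ and degree $k$.
- $Q^3$ is the smooth quadric. $B_n$ and $V_n$ are Fano threefolds of Picard number one and degree $n$, of index $2$ and $1$ respectively.

Type $E_3$ includes its degeneration $E_4$.

We say that a table *classifies* a class of threefolds if two things hold. First, every member of the class is given by the equations of exactly one row, and has the contraction listed there. Second, general equations of each row give a member of the class, with the listed $e$.

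**(2.2) Theorem.** *The admissible threefolds with $d=9$ are $\mathbb P[0^3]=\mathbb P^2\times\mathbb P^1$, the blow-up $\mathbb P[0^2,1]$ of $\mathbb P^3$ along a line, and $\mathbb P[0,1^2]$. The first two are Fano. The third has $e=1$ and $R'$ of type $D_3$. All have $A^3=54$.*

**(2.3) Theorem.** *The following table classifies the admissible threefolds with $d=8$. Here $V\in|2H-bF|$ on $\mathbb P(\mathcal E)$, and $A=2H+\varepsilon F$.*

| $\varepsilon$ | $\mathcal E$ | $b$ | $A^3$ | $e$ | $R'$ |
|---|---|---|---|---|---|
| 0 | $[0,1^3]$ | 1 | 40 | 1 | $C_2$ |
| 0 | $[0^2,1^2]$ | 0 | 32 | 2 | $D_2$ |
| 0 | $[0^3,1]$ | −1 | 24 | 4 | $E_2$, $W=B_4$ |
| 0 | $[0^4]$ | −2 | 16 | 8 | $D_2$ |
| 0 | $[-1,0^3]$ | −3 | 8 | 18 | $D_2$ |
| 1 | $[0^3,1]$ | 0 | 40 | 0 | $Q^3\supset{}_0C_2$ |
| 1 | $[0^4]$ | −1 | 32 | 0 | $\mathbb P^3\supset{}_1C_4$ |
| 1 | $[-1,0^3]$ | −2 | 24 | 0 | $\Delta_4$ |
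| 1 | $[(-1)^2,0^2]$ | −3 | 16 | 1 | $S_4$ |

**(2.4)** For $d\le5$, let $\mathcal E$ have rank $d+1$ and put $b=\deg\mathcal E-2$. Consider the following models $V\subset X$. For $d\le2$, $X$ is the weighted bundle obtained by adjoining the indicated coordinates.

- $d=1$: adjoin $y,z$ of classes $2(H-bF)$ and $3(H-bF)$. Take one equation of class $6(H-bF)$, involving $y^3$ and $z^2$.
- $d=2$: adjoin $z$ of class $2H-bF$. Take one equation of class $4H-2bF$, involving $z^2$.
- $d=3$: take one equation of class $3H-bF$.
- $d=4$: take equations $q_i$ of classes $2H-b_iF$, where $b_1\ge b_2$ and $b_1+b_2=b$.
- $d=5$: let $b_1\ge\dots\ge b_5$ have sum $2b$, and put $w_{ij}=b-b_i-b_j$. Take a skew $5\times5$ matrix $M=(m_{ij})$ with $m_{ij}$ of class $H-w_{ij}F$. The equations are its five $4\times4$ Pfaffians $q_i$, of classes $2H-b_iF$.

**(2.5) Theorem.** *The following table of models (2.4) classifies the admissible threefolds with $d\le5$. Here $A=H$ and $A^3=2g-2$.*

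| $d$ | $g$ | $\mathcal E$ | $(b_i)$ | $e$ | $R'$ |
|---|---|---|---|---|---|
| 1 | 3 | $[1,2]$ | | 0 | $B_1\supset{}_1C_1$ |
| 1 | 2 | $[1^2]$ | | 1 | $S_1$ |
| 2 | 5 | $[1^2,2]$ | | 0 | $B_2\supset{}_1C_2$ |
| 2 | 4 | $[1^3]$ | | 0 | $\Delta_8$ |
| 2 | 4 | $[0,1,2]$ | | 1 | $E_3$ |
| 2 | 3 | $[0,1^2]$ | | 2 | $S_2$ |
| 3 | 7 | $[1^3,2]$ | | 0 | $B_3\supset{}_1C_3$ |
| 3 | 6 | $[1^4]$ | | 0 | $\mathbb P^3\supset{}_{10}C_9$ |
| 3 | 6 | $[0,1^2,2]$ | | 1 | $B_2\supset{}_0C_1$ |
| 3 | 5 | $[0,1^3]$ | | 1 | $\Delta_7$ |
| 3 | 4 | $[0^2,1^2]$ | | 3 | $S_3$ |
| 3 | 3 | $[0^3,1]$ | | 9 | $E_5$ |
| 3 | 2 | $[0^4]$ | | 27 | $S_3$ |
| 4 | 9 | $[1^4,2]$ | $2,2$ | 0 | $B_4\supset{}_1C_4$ |
| 4 | 9 | $[0,1^2,2^2]$ | $2,2$ | 1 | $D_2$ |
| 4 | 8 | $[1^5]$ | $2,1$ | 0 | $Q^3\supset{}_5C_8$ |
| 4 | 8 | $[0,1^3,2]$ | $2,1$ | 1 | $B_3\supset{}_0C_2$ |
| 4 | 7 | $[0,1^4]$ | $1,1$ | 1 | $\mathbb P^3\supset{}_7C_8$ |
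| 4 | 6 | $[0^2,1^3]$ | $1,0$ | 2 | $\Delta_6$ |
| 4 | 5 | $[0^3,1^2]$ | $0,0$ | 4 | $S_4$ |
| 4 | 4 | $[0^4,1]$ | $0,-1$ | 8 | $E_3$ |
| 4 | 3 | $[0^5]$ | $0,-2$ | 16 | $S_4$ |
| 4 | 3 | $[0^5]$ | $-1,-1$ | 16 | $S_4$ |
| 4 | 2 | $[-1,0^4]$ | $-1,-2$ | 36 | $S_4$ |
| 5 | 12 | $[0,1^2,2^3]$ | $3^2,2^3$ | 1 | $C_2$ |
| 5 | 11 | $[1^5,2]$ | $2^5$ | 0 | $B_5\supset{}_1C_5$ |
| 5 | 10 | $[0,1^4,2]$ | $2^3,1^2$ | 1 | $B_4\supset{}_0C_3$ |
| 5 | 9 | $[0,1^5]$ | $2,1^4$ | 1 | $Q^3\supset{}_3C_7$ |
| 5 | 8 | $[0^2,1^4]$ | $1^4,0$ | 2 | $\mathbb P^3\supset{}_4C_7$ |
| 5 | 7 | $[0^3,1^3]$ | $1^2,0^3$ | 3 | $\Delta_5$ |
| 5 | 6 | $[0^4,1^2]$ | $0^5$ | 5 | $S_5$ |
| 5 | 5 | $[0^5,1]$ | $0^3,(-1)^2$ | 8 | $V_{12}\supset{}_0C_1$ |
| 5 | 4 | $[0^6]$ | $0,(-1)^4$ | 13 | $\mathbb P^3\supset{}_8C_9$ |
| 5 | 3 | $[-1,0^5]$ | $(-1)^4,-2$ | 22 | $Q^3\supset{}_9C_{11}$ |
| 5 | 2 | $[(-1)^2,0^4]$ | $(-1)^2,(-2)^3$ | 43 | $S_5$ |

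These $3+9+35=47$ families are those of [T2], with $H$ normalized differently. Deformation equivalence below is the equivalence relation on admissible threefolds generated by being fibres of one smooth projective family over a smooth connected curve.

**(2.6) Theorem.** *Two admissible threefolds are deformation equivalent if and only if they belong to the same family or both have $(d,g)=(4,3)$. Hence there are exactly $46$ deformation types.*

*Proof, assuming the preceding theorems.* The defining forms of a family range over a vector space. A line in this space joins any member to a general one.

For general quadrics $p_0,\dots,p_3$ in five variables, consider in $\mathbb P^1\times\mathbb P(1^5,2)$ the complete intersections
$$t_0p_0+t_1(p_1+z)=t_0(p_1-z)+t_1p_2=p_3-sz=0,\qquad s\in\mathbb C.$$
They avoid the singular locus of the ambient space. For $s=1$, eliminating $z$ gives a general member of the row $(b_i)=(-1,-1)$. For $s=0$, the first two equations determine $z$, and eliminating it gives
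$$p_3=t_0^2p_0+2t_0t_1p_1+t_1^2p_2=0.$$
This is a general member of the row $(0,-2)$. Removing finitely many values of $s$ gives a smooth family containing both.

Conversely, a deformation preserves $\operatorname{Pic}V=H^2(V,\mathbb Z)$, its cubic form and $A$. Since $(uH+vF)^2F=u^2H^2F$, the class $F$ is the only primitive class with $F^2\equiv0$ and $A^2F>0$. So $F$, $d$ and $A^3$ are preserved. For $d=9$, the residue of $A$ modulo $3$ separates the families. For $d=8$, its residue modulo $2$ separates those with the same $A^3$.

There remain $(d,g)=(2,4),(3,6),(4,8),(4,9)$. In each case one row is Fano, and every member $V$ of the other contains the $K$-trivial section $s_0$. In the total space of a family, the normal bundle of $s_0$ has rank $3$ and degree $-2$, hence Euler characteristic $1$. So $s_0$ moves. It cannot move inside $V$, so by properness every fibre contains a nonzero effective $K$-trivial $1$-cycle. Thus no fibre is Fano. ∎

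## 3. Preliminaries

**(3.1)** We use the following structure results. By Mori [M, MM], all fibres of $\varphi$ are integral, and $\operatorname{Pic}V=\mathbb ZH\oplus\mathbb ZF$. For $d=9$, $V$ is a $\mathbb P^2$-bundle. For $d=8$, it is a relative quadric in a $\mathbb P^3$-bundle. In these cases $H$ is the tautological class. For $d\le5$ one may take $H=A$.

By Fujita [Fj] and Reid [R], an integral Gorenstein del Pezzo surface has $H^i(-mK)=0$ for $i>0$, $m\ge0$, and has a Gorenstein anticanonical ring. For $d=1,\dots,5$ this ring presents it respectively as a sextic in $\mathbb P(1^2,2,3)$, a quartic in $\mathbb P(1^3,2)$, a cubic, an intersection of two quadrics, or a surface in $\mathbb P^5$ defined by five quadrics. By [BE], these five quadrics are the Pfaffians of a skew matrix of linear forms.

The graded Betti numbers are the same on all fibres, so the resolutions exist over $\mathbb P^1$, where all bundles split. For $d\le2$, completing the square and the cube singles out the extra coordinates globally. For $d=5$, the multiplication on the resolution is unique for degree reasons, so its local skew self-dualities glue. Thus $V$ is a model (2.4) with $\mathcal E=\varphi_*\mathcal O(A)$. Adjunction and $-K_V=H$ force $b=\deg\mathcal E-2$.

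**(3.2)** Let $V$ be admissible. Then $A^2D>0$ for every prime divisor $D$, since $|mA|$ contracts no divisor for $m\gg0$.

The threefold $V'$ is smooth and has the same Hodge numbers as $V$ [K]. We identify divisors on $V$ and $V'$. This preserves $h^0$. It also preserves the numbers $AD_1D_2$, because a general member of $|mA|$ misses the flopping curves.

Let $\ell$ be a rational curve in $R'$ of minimal degree $\mu=A\cdot\ell$. Let $L$ be the pull-back of the ample generator of $\operatorname{Pic}W$; it is a primitive class. The classes $F$ and $L$ lie on opposite sides of $A$, so
$$f:=F\cdot\ell\ge1.$$
If $R'$ is of type $E$, let $E$ be its exceptional divisor. No other prime divisor can be negative on $\ell$. Mori's classification gives the following data [M, MM, IP].

| $R'$ | $\mu$ | Data |
|---|---|---|
| $D_1,D_2,D_3$ | $1,2,3$ | $W=\mathbb P^1$, $AL^2=0$, and $A^2L$ is the degree of a fibre |
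| $C_1,C_2$ | $1,2$ | $W=\mathbb P^2$, $AL^2=2$, $A^2L=12-\deg\Delta$; $\Delta=\emptyset$ for $C_2$ |
| $E_2,E_3,E_5$ | $2,1,1$ | $AE^2=-2$; $A^2E=4,2,1$; $E\cdot\ell=-1,-1,-2$ |
| $E_1$ | $1$ | $W\supset{}_pC_k$, $E\cdot\ell=-1$ |

In type $E_1$, $W$ is a smooth Fano threefold of index $r\le4$. It is $Q^3$ if $r=3$ and $\mathbb P^3$ if $r=4$. On $V'$ we have
$$E=rL-A,\quad AL^2=rL^3,\quad k=rAL^2-A^2L,\quad AE^2=2p-2,\quad A^2E=rk+2-2p.\tag{3.2.1}$$

**(3.3)** *Proof of (2.2).* On $\mathbb P[0,a_1,a_2]$ we have $A=3H+(2-a_1-a_2)F$. This is nef exactly when $a_1+a_2\le2$. For $[0^2,2]$, the divisor $x_2=0$ is covered by $K$-trivial curves. The bundle $\mathbb P[0,1^2]$ is one of the two small resolutions of the nodal quadric, and its flop is the other. The remaining two bundles are Fano. ∎

**(3.4)** We use generic smoothness in the following form. Let $U$ be a nonempty open subset of a vector space of maps $\Phi:T\to\mathbb C^m$, with $T$ smooth. If the evaluation $U\times T\to\mathbb C^m$ is a submersion, then a general $\Phi$ is transversal to any given smooth locally closed subvariety of $\mathbb C^m$.

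From now on $\Phi=(\Phi_\nu)$ denotes the *defining forms* of a model. These are its equations if $d\ne5$, and the ten entries $m_{ij}$ if $d=5$. Write $\kappa H-c_\nu F$ for the class of $\Phi_\nu$.

**(3.5)** We describe the $H$-trivial curves on a general model in an ordinary scroll with $a_0\ge-1$. Let $Y=\{x_i=0\text{ whenever }a_i\ge0\}$ be the base locus of $|H|$. Assume that $V\cap Y$ is finite, so that $H$ is nef on $V$.

An $H$-trivial curve is horizontal, so every $x_i$ with $a_i>0$ vanishes on it. The tuple $\xi$ of coordinates with $a_i=0$ is a nonzero constant on it. The curve therefore lies in the projective space $P_\xi$ whose coordinates are $t_0,t_1$ and the $x_i$ with $a_i=-1$, and it avoids $t_0=t_1=0$. On $P_\xi$ the form $\Phi_\nu$ has degree $-c_\nu$. The curve is a section exactly when it is a line in $P_\xi$. This is automatic if $a_0=0$. If $a_0>0$, there is no such curve.

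To count the sections, substitute for each $x_i$ a binary form of degree $-a_i$. This defines a map
$$\Phi^\sharp:\ \Theta=H^0(\mathcal E^\vee)\longrightarrow\Sigma=\bigoplus_\nu H^0(\mathcal O_{\mathbb P^1}(-c_\nu)),$$
homogeneous of degree $\kappa$. Let $Z\subset\Sigma$ be $\{0\}$ if $d\neq5$, and the cone of matrices with vanishing Pfaffians if $d=5$.

The binary forms of a nonzero point of $(\Phi^\sharp)^{-1}(Z)$ have no common root, since dividing by it would give a section of negative $H$-degree. So the $H$-trivial sections of $V$ are exactly the points of $\mathbb P((\Phi^\sharp)^{-1}Z)$. None lies in $Y$, so all have $\xi\ne0$.

At a point with $\xi\ne0$, the value of $\Phi^\sharp$ is arbitrary as $\Phi$ varies: use the terms $x_i^\kappa\cdot(\text{form in }t)$ with $a_i=0$. By (3.4), $\Phi^\sharp$ is transversal there to the strata of $Z$. Bézout's theorem now gives:

**(3.5.1)** *If $d\ne5$ and $\dim\Sigma=\dim\Theta-1$, a general model has exactly $\kappa^{\dim\Sigma}$ $H$-trivial sections.*

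## 4. Quadric bundles

**(4.1)** *Restriction of the data.* Let $V\in|2H-bF|$ be admissible. Normalize $H$ so that $A=2H+\varepsilon F$ with $\varepsilon\in\{0,1\}$. Adjunction gives $b=\deg\mathcal E-2+\varepsilon$. On $V$ we have $H^3=\deg\mathcal E+2-\varepsilon$ and $H^2F=2$.

The fibres are integral, and the generic fibre contains no line defined over $\mathbb C(t)$. Hence $\Gamma=V\cap\{x_2=x_3=0\}$ is a curve, and
$$0\le A\cdot\Gamma=2(2+a_0+a_1-a_2-a_3).$$
If $a_1=a_2$, we may replace $x_2$ by any combination of $x_1,x_2$. Then $\Gamma$ sweeps out a surface, so the inequality is strict. In either case $a_3-a_0\le1$, and $\mathcal E$ is determined by its degree.

Put $m=\deg\mathcal E+2\varepsilon+2$. Then $A^3=8m$, and the discriminant has degree $2\deg\mathcal E-4b=2(6-m)$. If it had no zero, the two rulings would be globally distinct and $\rho$ would be $3$. Thus $1\le m\le5$.

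For $(\varepsilon,m)=(1,1)$, the class $H$ is effective and $A^2H=0$, which is impossible. The other nine pairs are the rows of (2.3).

**(4.2)** *The second contraction.* Let $\varepsilon=0$. Then $\mu=2$, $L=fH-F$ and $AL^2=2f(fm-4)$. So type $D_2$ requires $m\mid4$, and type $C_2$ requires $m=5$. In type $E_2$, write $E=uH-vF$. Then $u(um-4v)=-1$, so $m=3$. In that case $-K_W$ is divisible by $2$ and has cube $32$, so $W=B_4$. Thus $m$ determines $R'$.

Let $\varepsilon=1$.

- If $m=5$, then $V$ is the preimage of a quadric under the blow-up $X\to\mathbb P^4$ of a plane. This gives $Q^3\supset{}_0C_2$.
- If $m=4$, its equation is $t_0p_0+t_1p_1$ for quadrics $p_i$. This gives $\mathbb P^3\supset{}_1C_4$.
- If $m=3$, the equation is constant on $s_0$, and $A\cdot s_0<0$. So $V$ misses $s_0$, and $|H|$ is a conic bundle with $\deg\Delta=12-A^2H=4$.
- If $m=2$, then $|H|$ is a pencil of prime divisors, so $H\cdot\ell\ge0$. Also $H=(A-F)/2$ is positive on the other edge of $\overline{NE}(V')$. Since $AH^2=0$, it is not ample, so $L=H$. The contraction is a fibration of degree $A^2H=4$.

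**(4.3)** *Construction.* The system $|2H-bF|$ is free unless $b=1$. In that case its base locus is $s_0$, along which the member $x_0x_1=0$ is smooth. So a general $V$ is smooth. Smoothness forces the discriminant to have simple zeros. Hence the fibres are irreducible and monodromy exchanges the rulings, so $\rho(V)=2$.

Let $\varepsilon=1$. For $m\ge3$, $H$ is free on a general $V$, and $A$ is ample. For $m=2$, a curve with $A\cdot C\le0$ has $H\cdot C<0$, so it lies in $Y=\mathbb P^1\times\mathbb P^1$. The intersection $V\cap Y$ is a smooth bisection of $A$-degree $0$. Thus $A$ is nef and $e=1$.

Let $\varepsilon=0$. Then $V\cap Y$ has at most one point, and (3.5.1) gives $2^{5-m}$ sections. Other $K$-trivial curves can occur only for $m=1$. There the equation on $P_\xi$ is a cubic
$$x_0^2\,l(t)+x_0\,p(\xi;t)+q(\xi;t),$$
where $p$ is linear and $q$ is quadratic in $\xi\in\mathbb P^2$. The cubic is smooth at the point $t=0$, with tangent $l=0$. It contains a conic avoiding this point exactly when $l$ divides $p$ and $q$. This holds for two values of $\xi$, and the conics are smooth for general $q$. So $e=16+2$. This proves (2.3). ∎

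## 5. Del Pezzo fibrations of degree at most 5: restriction of the data

**(5.1)** Let $V$ be admissible with $d\le5$ and $A^3=2g-2$. Kawamata–Viehweg vanishing and Riemann–Roch give $H^1(A)=0$ and $h^0(A)=g+2$. Hence
$$a_0\ge-1,\qquad\deg\mathcal E=g+1-d.$$
For $D=uA-vF$ we have
$$A^2D=2u(g-1)-vd,\qquad AD^2=2u\bigl(u(g-1)-vd\bigr).\tag{5.1.1}$$
An effective $D$ has $u\ge0$. If moreover $AD^2=\pm2$, then $u=1$.

**(5.2) Lemma.** *One of the following holds.*

(a) *$R'$ is of type $D_1$, $C_1$ or $E_1$, and $L=fA-F$.*

(b) *$L=A-2F$, and $(R',d,g)=(D_2,4,9)$ or $(C_2,5,12)$.*

(c) *$E=A-vF$, and $(R',d,g,v)=(E_3,4,4,1)$, $(E_3,2,4,2)$ or $(E_5,3,3,1)$.*

*Proof.* Write $L=uA-vF$ with $u,v$ coprime. From $u\mu=vf$ we get $v\mid\mu$. This gives (a) for the three types named there.

In types $D_2,D_3$ we have $u(g-1)=vd=A^2L$. For $D_2$ this forces $v=2$, $d=4$, $u=1$. For $D_3$ it gives $A^3\le18$, whereas a $\mathbb P^2$-bundle has $A^3=54$. For $C_2$ we have $u=1$ and $g=vd+2=A^2L=12$. This gives (b).

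In types $E_2,E_3,E_5$ we have $E=A-vF$ for a new integer $v$, with $g=vd$, $A^2E=vd-2$ and $vf=\mu-E\cdot\ell$. So $(vd,vf)=(6,3),(4,2),(3,3)$ respectively. Besides (c), this allows two cases, both with $v=3$ and $f=1$.

For $E_2$ with $d=2$, we get $3L=A+2E$, so $3L^3=AL^2=2$. For $E_5$ with $d=1$, we get $3L=2A+E$, so $3L^3=2AL^2=4$. Both are impossible. ∎

**(5.3)** *The bundle $\mathcal E$.* Put $a=a_d$ and $D=A-aF$. Every member of $|D|$ is prime: it has one horizontal component because $\operatorname{Pic}V=\mathbb ZA\oplus\mathbb ZF$, and it contains no fibre because $a$ is maximal.

*Case 1: $a\le0$.* Then
$$\mathcal E=[(-1)^{d-1-g},0^{g+2}],\qquad 2\le g<d.$$

*Case 2: $a\ge1$ and $D\cdot\ell<0$.* Then $D=E$. Thus $h^0(D)=1$, and $a_i\le a-1$ for $i<d$. We have $a\le2$, by (c) or by the equation $1-af=-1$ in type $E_1$. The inequality $AE^2\ge-2$ gives $g\ge ad$, that is, $\deg\mathcal E\ge(a-1)d+1$. Hence
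$$\mathcal E=[0^d,1],\quad[0,1^{d-1},2]\quad\text{or}\quad[1^d,2],$$
with $g=d$, $2d$ or $2d+1$. Since $A^2D>0$, the first requires $d\ge3$ and the second $d\ge2$.

*Case 3: $a\ge1$ and $D\cdot\ell\ge0$.* Then $af\le\mu$. Alternative (c) does not occur, because there $E$ is the only member of $|A-vF|$, which forces $v=a$ and $D=E$.

In (b), $a=2$, and $h^0(L)$ is $2$ or $3$. The three remaining $a_i$ are at most $1$ and have sum $2$. So
$$\mathcal E=[0,1^2,2^2]\quad\text{or}\quad[0,1^2,2^3].$$

In (a), $a=f=1$ and $D=L$. In type $E_1$ the class $E=(r-1)A-rF$ is effective, so $r\ge3$. Thus $W=\mathbb P^1,\mathbb P^2,\mathbb P^3$ or $Q^3$. Correspondingly,
$$2(g-1-d)=AL^2=0,2,4,6,\qquad h^0(L)=2,3,4,5.$$
So the number $h^0(L)$ of summands $\mathcal O(1)$ equals $\deg\mathcal E$, and no summand is $\mathcal O(-1)$. Therefore
$$\mathcal E=[0^{2d-g},1^{g+1-d}],\qquad d+1\le g\le\min(2d,d+4).$$

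These are exactly the bundles in (2.5).

**(5.4)** *The integers $b_i$.* Let $d=4$ or $5$. We claim that no nonzero quadric $l_1m_1+l_2m_2$, with $l_i,m_i$ linear over $\mathbb C(t)$, contains the generic fibre.

Indeed, the hyperplane class generates the Picard group of the generic fibre, so every hyperplane section is a prime divisor. The equality $l_1m_1=-l_2m_2$ would make $l_1$ proportional to $l_2$ or $m_2$. The quadric would then be reducible, which is impossible for an integral nondegenerate surface.

The coefficient of $x_ix_j$ in $q_1$ has degree $a_i+a_j-b_1$. The claim therefore gives two bounds.

- We have $b_1\le2a_{d-2}$. Otherwise $q_1\in(x_{d-1},x_d)$.
- If at most four $a_i$ equal $a_d$, then $b_1<2a_d$. Otherwise $q_1$ is a complex quadric in at most four variables.

For $d=5$, the entries $m_{15},\dots,m_{45}$ are linearly independent over $\mathbb C(t)$. Otherwise a change of basis makes $m_{45}=0$, and the Pfaffian $m_{25}m_{34}-m_{24}m_{35}$ contradicts the claim. So $\bigoplus_{i\le4}\mathcal O(w_{i5})$ injects into $\mathcal E$, whence
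$$2b-3b_5=\sum_{i\le4} w_{i5}\le a_2+a_3+a_4+a_5.$$
Equivalently, $3b_5\ge g-8+a_0+a_1$. The resulting bounds are:

| $g$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $d=4$: $b_1\le$ | −1 | 0 | 0 | 0 | 1 | 1 | 2 | 2 | | | |
| $d=5$: $b_1\le$ | −1 | 0 | 0 | 0 | 0 | 1 | 1 | 2 | 2 | 2 | 3 |
| $d=5$: $b_5\ge$ | −2 | −2 | −1 | −1 | 0 | 0 | 0 | 1 | 1 | 2 | 2 |

The sum of the $b_i$ is $g-5$ for $d=4$, and $2g-12$ for $d=5$. This determines them unless $g=3$. For $(d,g)=(4,3)$ we get the two listed rows. For $(5,3)$, $m_{45}\ne0$ gives $w_{45}\le0$, that is, $b_4+b_5\ge-3$. So $b_4\ge-1$, and $(b_i)=((-1)^4,-2)$.

**(5.5)** *The second contraction.* Case 3(b) is settled by (5.2). In Case 3(a), formulas (3.2.1) and (5.1.1) give, for $g-d=1,2,3,4$,
$$S_d,\qquad\Delta_{10-d},\qquad\mathbb P^3\supset{}_{19-3d}C_{12-d},\qquad Q^3\supset{}_{13-2d}C_{12-d}.$$

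In Case 2, the three triples $(d,g,a)$ occurring in (c) have $AE^2=-2$ and $A^2E\le2$. By (3.2.1) they are not of type $E_1$, so they have the types listed in (c). All the others are of type $E_1$, with $r=a$ and $f=2/a$. For the three bundles of Case 2, (3.2.1) gives
$$V_{12}\supset{}_0C_1\ \ (d=5),\qquad B_{d-1}\supset{}_0C_{d-2},\qquad B_d\supset{}_1C_d.$$

In Case 1, $A-F$ is not effective. So $R'$ is of type $D_1$ or $E_1$, with $L=fA-F$. From $AL^2\ge0$ we get $f\ge d/(g-1)$.

On the other hand, $h^0(xA-F)\ge2$ implies $f\le x$. For if $x<f$, this class is negative on $\ell$ and has $E$ as a fixed component. The residual class $(x+1-rf)A+(r-1)F$ is effective only when it is zero.

Riemann–Roch gives $h^0(2A)=5g$ and $h^0(3A)=14g-7$. Restriction to a fibre yields
$$h^0(2A-F)\ge5g-3d-1,\qquad h^0(3A-F)\ge14g-6d-8.$$
Thus $f=2,2,3$ for $(d,g)=(4,3),(5,4),(5,3)$.

If $g=2$, then $|A|$ is free. This is clear for $d=3$. For $d=4,5$, all $b_i\ge-2$, so the equations restricted to $Y$ do not involve $t$. Hence $V\cap Y$ is a union of sections of $A$-degree $-1$, and must be empty. The morphism $V\to\mathbb P^3$ has degree $2$ and contracts no divisor. Its birational involution $\iota$ satisfies $F+\iota_*F\sim dA$. So $h^0(dA-F)\ge2$, and $f=d$.

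For $g=2$ and for $(4,3)$, we now have $AL^2=0$ and $A^2L=d$. This gives $S_d$.

For $(5,4)$ and $(5,3)$, we have $A^2L=7$, and $AL^2=4$ or $6$. The index $r\le4$ divides $AL^2$ and satisfies
$$r^2AL^2-14r+2g-2=AE^2\ge-2.$$
For $g=4$ this leaves $\mathbb P^3\supset{}_8C_9$. For $g=3$ it leaves $Q^3\supset{}_9C_{11}$ and $B_3\supset{}_1C_5$. The cubic threefold $B_3$ has $h^{1,2}=5$, so the second would give $h^{1,2}(V)=6$. But (6.2.1), which does not use this paragraph, gives $h^{1,2}(V)=9$.

## 6. Del Pezzo fibrations of degree at most 5: construction

**(6.1)** *Smoothness.* Fix a row of (2.5). We apply (3.4) on the open subset of affine coordinate space of which $X$ is the torus quotient. At a point outside its base locus, the value of a form can be varied freely. So evaluation is a submersion if, at each point, the forms having it as a base point have independent differentials. This is an open condition on $\Phi$, so one example suffices.

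For $d\le4$, the only forms with base points are the following.

| Row | Base locus | Example |
|---|---|---|
| $d=2$, $[0,1,2]$ | $s_0$ | $x_0^3x_2$ |
| $d=3$, $a_0=0<a_1$ | $s_0$ | $x_0^2x_3$ |
| $d=4$, $a_0=0<a_1$ | $s_0$ | $q_1=x_0x_4$, $q_2=x_0x_3$ |
| $d=4$, $g=2$ | $s_0$ | $q_1=x_0x_4$ |
| $d=4$, $g=6$ | $x_2=x_3=x_4=0$ | $q_1=x_0x_3+x_1x_4$ |

For $d\le2$, the terms $z^2$ and $y^3$ keep $V$ away from the points with nontrivial stabilizer. So a general $V$ is smooth.

For $d=5$, first remove $s_0$ if $g=9,10,12$. Every entry that still has base points has $w_{ij}=a_5$. In each row there are no more such entries than coordinates with $a_i=a_5$, so we may take them to be distinct coordinates. The matrices of rank $2$ form a smooth subvariety of codimension $3$, and the zero matrix has codimension $10$. So a general $V$ is smooth of dimension $3$ on this open set.

Along $s_0$ in the three excepted rows, take $m_{12}=x_0$ and $(m_{34},m_{35},m_{45})=(x_3,x_4,x_5)$, with the other entries zero. Three of the Pfaffians are $x_0x_3,x_0x_4,x_0x_5$. Their differentials are independent along $s_0$, and this persists for general $M$.

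The Koszul or Pfaffian resolution now gives $R\varphi_*\mathcal O_V=\mathcal O$, $\varphi_*\mathcal O(H)=\mathcal E$ and $-K_V=H$. Thus $V$ is connected and is a del Pezzo fibration of degree $d$. Riemann–Roch gives $A^3=2g-2>0$.

**(6.2)** *The Picard number.* Let $N$ be the normal bundle of $V$ in $X$, and let $\pi:X\to\mathbb P^1$ be the projection. Let $\mathcal D$ be the sum of the line bundles on $V$ given by the classes of all the coordinates. The Euler and normal sequences give
$$0\to\mathcal O_V^2\to\mathcal P\to T_V\to0,\qquad0\to\mathcal P\to\mathcal D\to N\to0.$$
Twist them by $-A$, and use $T_V(-A)=\Omega_V^2$.

Each summand of $\mathcal D(-A)$ is either $\mathcal O(K_V+F)$ or $\mathcal O(mA+cF)$ with $m\ge0$. All have $H^2=0$, by Serre duality or by the Leray spectral sequence. Hence
$$\rho(V)\le h^2(\Omega^2_V)\le2+\dim\operatorname{coker}\bigl(H^1(\mathcal D(-A))\to H^1(N(-A))\bigr).$$

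Put $\mathcal B=\bigoplus_\nu\pi_*\mathcal O((\kappa-1)H-c_\nu F)$. We claim that $N(-A)$ has no higher direct images and that $\mathcal B\to\varphi_*N(-A)$ is surjective. For $d\le4$ this follows from the Koszul resolution.

For $d=5$, smoothness of $V$ implies that $M$ vanishes nowhere on $X$. So every fibre is a linear section of $\mathrm{Gr}(2,5)$ of codimension $4$. On it, $N(-A)$ is the restriction of $\Lambda^2\mathcal Q=\mathcal Q^\vee(1)$, where $\mathcal Q$ is the quotient bundle of rank $3$. By Bott's theorem, $\mathcal Q^\vee(-j)$ is acyclic for $0\le j\le3$, and the only cohomology of $\Lambda^2\mathcal Q$ is $H^0=\Lambda^2\mathbb C^5$. The Koszul complex gives $R\varphi_*N(-A)=\mathcal B=\bigoplus\mathcal O(-w_{ij})$, which proves the claim.

It now suffices to show that the map $\mathcal E^\vee\to\mathcal B$ given by the derivatives $\partial\Phi_\nu/\partial x_j$ is surjective on $H^1$. The summands of $\mathcal B$ correspond to pairs consisting of a form $\Phi_\nu$ and a monomial in the fibre coordinates of class $(\kappa-1)H-cF$. Such a summand has degree $c-c_\nu$.

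In (2.5), these degrees are all at least $-1$ unless $a_0=0$ and $a_d=2$. In those six rows the only lower summands are copies of $\mathcal O(-2)$, corresponding to $x_0^{\kappa-1}$ and the forms with $c_\nu=2$. There are as many such forms as coordinates $x_j$ with $a_j=2$. The map on $H^1$ is the square matrix of the coefficients of $x_0^{\kappa-1}x_j$ in these forms. It is invertible for general $\Phi$.

Thus $\rho(V)=2$, and $\varphi$ is an extremal contraction.

For any admissible $V$ with $d=5$, the same sequences give
$$2-h^{1,2}=\chi(\Omega^2_V)=\chi(\mathcal E^\vee)-\chi(\mathcal B)+2=(4-b)-(10-2b)+2.$$
Since $b=g-6$, this says
$$h^{1,2}(V)=12-g.\tag{6.2.1}$$

**(6.3)** *Nefness, and $K$-trivial sections for $d\le4$.* For $d=1$, the class $6(A-bF)$ is free. If $g=3$, then $b=1$ and $A$ is ample. If $g=2$, then $A$ is nef, and every $K$-trivial curve lies in $x_0=x_1=0$. This locus is a single section of $V$.

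For $d=2$, $V$ is a double cover of $\mathbb P(\mathcal E)$ and $a_0\ge0$, so $A$ is nef. There are no $K$-trivial curves if $a_0=1$. If $a_0=0$, they lie over $x_1=x_2=0$. After completing the square, the equation there is $z^2=cx_0^4$ with $c\neq0$ for $g=3$, and $z^2=0$ for $g=4$. So $e=2$ and $e=1$ respectively.

For $d\ge3$, $Y$ is empty unless $(d,g)=(4,2),(5,3),(5,2)$. In these three cases a general $V$ misses $Y$:

- For $(4,2)$, $q_2$ contains $x_0^2$.
- For $(5,3)$, $M|_Y$ has a general constant $4\times4$ block.
- For $(5,2)$, the Pfaffians on $Y$ are the minors of a general $2\times3$ matrix of linear forms in $x_0,x_1$.

So $A$ is nef and big, and (3.5) applies. If $a_0>0$, then $e=0$. For $d=3,4$ and $a_0\le0$, every row has $\dim\Sigma=\dim\Theta-1$. By (3.5.1), the number of $K$-trivial sections is $3^{h^0(\mathcal E^\vee)-1}$ for $d=3$, and $2^{h^0(\mathcal E^\vee)-1}$ for $d=4$.

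**(6.4)** *$K$-trivial sections for $d=5$.* For $g=9,10,12$, the only candidate is $s_0$. It lies on $V$ because all $b_i>0$.

For $g\le8$ we use the degree formula for quantum Schubert varieties of Ravi, Rosenthal and Wang [RRW, Theorem 3.4]; see also [S, §2.4]. For $\mathrm{Gr}(2,5)$ it reads as follows. Order the integer pairs $(\alpha,\beta)$ with $1\le\alpha<\beta<\alpha+5$ componentwise. For a skew matrix of polynomials in $t$, label the coefficient of $t^n$ in $m_{ij}$, $i<j$, by $\tau^n(i,j)$, where $\tau(\alpha,\beta)=(\beta,\alpha+5)$.

> The nonzero matrices with vanishing Pfaffians, all of whose nonzero coefficients have labels at most $(\alpha,\beta)$, form up to scalars an irreducible projective variety of dimension $\alpha+\beta-3$. Its degree is the number of saturated chains from $(1,2)$ to $(\alpha,\beta)$.

The conditions $\deg m_{ij}\le-w_{ij}$ identify $\mathbb P(Z)$ with this variety for the labels below. A saturated chain is a walk of $\beta-\alpha$ on $\{1,2,3,4\}$ with steps $\pm1$. Counting these walks gives Fibonacci numbers.

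| $g$ | 8 | 7 | 6 | 5 | 4 | 3 | 2 |
|---|---|---|---|---|---|---|---|
| $(\alpha,\beta)$ | (3,4) | (2,6) | (4,5) | (3,7) | (5,6) | (4,8) | (6,7) |
| $\deg Z$ | 2 | 3 | 5 | 8 | 13 | 21 | 34 |

Here $\dim Z=13-g$, $\dim\Sigma=22-2g$ and $\dim\Theta=10-g$. So $Z$ has codimension $\dim\Theta-1$. By (3.5), the linear map $\Phi^\sharp$ is injective, and $\mathbb P(\Theta)$ meets $\mathbb P(Z)$ transversally at smooth points. Hence there are exactly $\deg Z$ $K$-trivial sections.

**(6.5)** *The remaining $K$-trivial curves.* By (3.5), it remains to find the curves of degree at least $2$ in the spaces $P_\xi$, in the three rows with $a_0=-1$.

*$(d,g)=(4,2)$* (compare [T2] and [HT, §5]). On $P_\xi=\mathbb P^2$, $q_1$ is linear and $q_2$ is quadratic. A conic occurs exactly when $q_1$ vanishes identically. This imposes one linear and two quadratic conditions on $\xi\in\mathbb P^3$. The four resulting conics are smooth for general $q_2$. So $e=32+4=36$.

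*$(d,g)=(5,3)$.* On $P_\xi=\mathbb P^2$, the vector $\mathbf v=(m_{15},\dots,m_{45})$ is constant, and the leading $4\times4$ block $\omega$ is linear. The equations are $\mathbf v\wedge\omega=0$ and $\omega\wedge\omega=0$. If $\mathbf v\ne0$, the first implies the second, so the zero set is linear. The vector $\mathbf v$ vanishes for one $\xi\in\mathbb P^4$, and there we get a smooth conic. So $e=21+1=22$.

*$(d,g)=(5,2)$.* On $P_\xi=\mathbb P^3$, the vector $\mathbf v=(m_{45},-m_{35},m_{34})$ is constant. The vectors $\mathbf m_i=(m_{i3},m_{i4},m_{i5})$, $i=1,2$, are linear, and $m_{12}$ is an arbitrary quadric in the ideal $(t_0,t_1)$. The equations are
$$\mathbf v\cdot\mathbf m_1=\mathbf v\cdot\mathbf m_2=0,\qquad m_{12}\mathbf v=\mathbf m_1\times\mathbf m_2.$$
They have no solution with $t=0$, by the third item of (6.3).

The vector $\mathbf v$ vanishes for one $\xi\in\mathbb P^3$, and there the equations define a twisted cubic. Elsewhere they reduce to two linear equations and one quadratic equation. A conic can then occur only if $\mathbf v\cdot(\lambda_1\mathbf m_1+\lambda_2\mathbf m_2)$ vanishes identically for some $(\lambda_1:\lambda_2)\in\mathbb P^1$.

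Blow up the point $\mathbf v=0$ in $\mathbb P^3$. On $\mathbb P^1\times\widetilde{\mathbb P}^3$, let $\lambda,h,\eta$ be the classes of the linear forms in $(\lambda_i)$, $\mathbf v$, $\xi$ respectively. The coefficients of $x_0,x_1,t_0,t_1$ are general members of free systems of classes $\lambda+h$, $\lambda+h$, $\lambda+h+\eta$, $\lambda+h+\eta$. They meet transversally and away from the exceptional divisor. Since $h^3=0$ and $h^2\eta=h\eta^2=1$ on $\widetilde{\mathbb P}^3$, the number of solutions is
$$(\lambda+h)^2(\lambda+h+\eta)^2=8.$$
The equations are linear in $(\lambda_i)$, so these solutions have distinct $\xi$.

The eight planes do not depend on $m_{12}$. Each meets the line $t=0$ in a single point, which is off the conic. As $m_{12}$ varies, we obtain every conic avoiding that point, so the eight conics are smooth in general. Hence $e=34+8+1=43$.

In every row, a general model is therefore admissible and has the listed $e$. Together with Section 5, this proves (2.5). ∎
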